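\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{Two dimensional split trianguline representations without slope filtrations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakamura's classification of the two dimensional split
trianguline representations of $\mathrm{Gal}(\bar K/K)$, for every prime $p$ and
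every finite extension $K$ of $\Qp$. It does not use $(\varphi,\Gamma)$-modules,
Kedlaya's slope filtration, the classification of vector bundles on the
Fargues--Fontaine curve, or Liu's duality theorem. We prove the \'etaleness
criterion first, by Weierstrass preparation in one variable, and then use it to
deduce the dimensions of the extension groups from Tate's classical theorems.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

\subsection{Background.}
Let $K$ be a finite extension of $\Qp$ with absolute Galois group $G_K$. The
$p$-adic representations of $G_K$ form a full subcategory of Berger's category of
$B$-pairs, which is equivalent to that of $(\varphi,\Gamma)$-modules over the Robba
ring (\cite{Be08}). In the larger category even an irreducible representation may
have a filtration with quotients of rank one. A representation with such a
filtration is called split trianguline. Colmez introduced this notion and
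classified the two dimensional examples for $K=\Qp$ and $p\neq2$ (\cite{Co08}).
Nakamura obtained the classification for all $K$ and $p$ (\cite{Na09}).

Nakamura's proof rests on Berger's equivalence, on Kedlaya's slope filtration
theorem (\cite{Ke04}), and on Liu's Euler--Poincar\'e formula and duality
(\cite{Li08}). Liu's theorems in turn need the overconvergence theorem of
Cherbonnier--Colmez and Herr's complex. Later work offers other routes. Rank one
objects and their cohomology are treated in \cite[\S6.2]{KPX14}, with Liu's
theorems as an input, and Mikami classifies rank one objects by means of the
$p$-adic monodromy theorem (\cite{Mi26}). Since $B$-pairs are equivariant vector
bundles on the Fargues--Fontaine curve, one can also replace Kedlaya's theorem by
the classification of vector bundles. That classification is proved with period
maps or Banach--Colmez spaces in \cite[Ch.~8]{FF18}, and with diamonds in
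\cite[\S II.2]{FS21}.

Here we prove Nakamura's classification without any of these theorems. We assume
the construction of the curve and its Picard group, the periods of abelian
characters, and classical results of Tate and Sen. The precise statements are in
\S\ref{inputs}. Two observations make this possible. The first is that slope theory
is needed only to find one nonzero section of a bundle of rank two and degree zero,
and that such a section can be found by taking norms of algebraic functions on a
disc. The second is that the \'etaleness criterion can be proved before the
extension groups are known. It then supplies enough Galois representations to
compute these groups.

\subsection{Contents of this article.}
Let $E$ be a finite extension of $\Qp$ containing all conjugates of $K$, let
$\Sigma$ be the set of embeddings $K\hookrightarrow E$, and put $n:=[K:\Qp]$.
An $E$-$B$-pair $W=(W_e,W^+)$ consists of a finite free $B_e\otimes E$-module $W_e$
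with a continuous semi-linear $G_K$-action and a stable
$B_\dR^+\otimes E$-lattice $W^+$ in $W_\dR:=B_\dR\otimes_{B_e}W_e$. It is \'etale
if it is isomorphic to $W(V):=(B_e\otimes V,B_\dR^+\otimes V)$ for an
$E$-representation $V$. Thus the problem is to describe the \'etale extensions of
one rank one pair by another. We take Nakamura's four steps with the middle two
exchanged:
\begin{itemize}
\item[] Step 1: the pairs of rank one (section 1),
\item[] Step 2: the \'etaleness criterion (sections 2 and 3),
\item[] Step 3: the dimensions of the extension groups (section 4),
\item[] Step 4: the potentially semi-stable representations (section 5).
\end{itemize}

For step 1, we recall in \S\ref{rankone} the pair $W(\delta)$ attached to a
continuous character $\delta:K^\times\to E^\times$.

\begin{thm}[Theorem \ref{thm1}]\label{A}
Every $E$-$B$-pair of rank one is isomorphic to $W(\delta)$ for exactly one
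continuous character $\delta$.
\end{thm}

For step 2, fix $\delta_1,\delta_2$ and put $\delta:=\delta_1/\delta_2$. A class
$s\in\Ext^1(W(\delta_2),W(\delta_1))$ defines an extension
\[
0\to W(\delta_1)\to W(s)\to W(\delta_2)\to0 .
\]
Let $(w_\sigma)_{\sigma\in\Sigma}$ be the Sen weights of $W(\delta)$, and put
\[
A(\delta):=\bigoplus_{\sigma,\ w_\sigma\in\Z_{\geq1}}W_\dR(\delta)_\sigma^{G_K}.
\]
Each summand is a line over $E$. For $a=(a_\sigma)\in A(\delta)$, let $\partial a$
be the class of the extension
\begin{equation}\label{explicit}
W_e=W_e(\delta_1)\oplus W_e(\delta_2),\qquad
W^+=\{(y_1-ay_2,\,y_2)\mid y_i\in W^+(\delta_i)\}.
\end{equation}
We define
\[
\ell(s):=\min\Bigl\{\sum_{\sigma,\ a_\sigma\neq0}w_\sigma\ \Bigm|\
a\in A(\delta),\ \partial a=s\Bigr\},
\]
with $\ell(s)=\infty$ if $s$ is not in the image of $\partial$. Let $v(\delta)$ be
the valuation of $\delta(\pi_K)$, normalized so that a uniformizer $\pi_K$ of $K$
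has valuation one.

\begin{thm}[Theorem \ref{thm2}]\label{B}
The pair $W(s)$ is \'etale if and only if
\[
v(\delta_1)+v(\delta_2)=0\qquad\text{and}\qquad 0\leq v(\delta_1)\leq\ell(s).
\]
The resulting representation $V(s)$ is irreducible if and only if both
inequalities are strict.
\end{thm}

\begin{rem}
In the notation of \cite{Na09}, the equality and the first inequality define
$S^+$. We have $A(\delta)\simeq D^K_\dR(W(\delta))/\mathrm{Fil}^0$ by Lemma
\ref{dR}, the projective space of $\mathrm{Im}\,\partial$ is
$S'(\delta_1,\delta_2)$, and its non-\'etale part is defined by
$\ell(s)<v(\delta_1)$. Corollary \ref{isom} determines when $V(s)\simeq V(s')$,
including the case excluded from \cite[Theorem 3.7]{Na09}.

The key input, Proposition \ref{fund}, is a weak form of Colmez's refinement
(\cite{Co02}, see also \cite{Pl16}) of the fundamental lemma of Colmez--Fontaine
(\cite[Proposition 2.1]{CF00}). We prove it in full. The group $Y$ of section 2
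and the approximation by algebraic functions come from those papers. We know of no
earlier source for the averaging argument of Proposition \ref{key}.
\end{rem}

For step 3, write $x^k:=\prod_\sigma\sigma(x)^{k_\sigma}$ for $k\in\Z^\Sigma$, and
call these characters algebraic. Put $N:=N_{K/\Qp}$.

\begin{thm}[Theorem \ref{thm3}]\label{C}
The dimension of $\Ext^1(W(\delta_2),W(\delta_1))$ over $E$ is $n+1$ if
$\delta=x^k$ with all $k_\sigma\leq0$, or if $\delta=|N|x^k$ with all
$k_\sigma\geq1$. In every other case it is $n$.
\end{thm}

\begin{rem}
Reducing to Tate's theorems through changes of lattice and \'etale extensions is
Liu's strategy (\cite{Li08}). With Theorem \ref{B} at hand, one explicit family of
two dimensional representations suffices.
\end{rem}

For step 4, call a character locally algebraic if it is the product of an
algebraic character and a locally constant one. Let
$\rH^1_e\subseteq\rH^1_f\subseteq\rH^1_g$ be the spaces of classes $s$ for which
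the extension $W_e(s)$ splits equivariantly over $B_e$, $B_\cris$ and $B_\dR$
respectively. The first of them is $\mathrm{Im}\,\partial$.

\begin{thm}[Theorem \ref{thm4}]\label{D}
If $V(s)$ is potentially semi-stable, then $\delta_1$ and $\delta_2$ are locally
algebraic. For such characters and \'etale $W(s)$, the representation $V(s)$ is
potentially semi-stable exactly when $s\in\rH^1_g$, and potentially crystalline
exactly when $s\in\rH^1_f$. The quotient $\rH^1_f/\rH^1_e$ is a line if $\delta$ is
algebraic, and is zero otherwise. The quotient $\rH^1_g/\rH^1_f$ is a line if
$\delta/|N|$ is algebraic, and is zero otherwise.
\end{thm}

These four theorems contain the classification stated in the introduction of
\cite{Na09}. We do not repeat the coordinate lists of filtered modules given there
(see Remark \ref{filtered}), nor the appendix on the local Langlands
correspondence.

\subsection*{Notation.}
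Tensor products of rings and vector spaces are over $\Qp$ unless marked otherwise.
$K_0$ is the maximal unramified subfield of $K$, and $f:=[K_0:\Qp]$. $C$ is the
completion of $\bar K$, with $|p|=1/p$. An element of $\cO_{C^\flat}$ is a sequence
$(a^{(m)})_{m\geq0}$ in $\cO_C$ with $(a^{(m+1)})^p=a^{(m)}$. Its Witt ring is
$\Ainf$, the kernel of $\theta:\Ainf\to\cO_C$ is generated by
$\xi:=[p^\flat]-p$, and $t:=\log[\varepsilon]$, $B_e:=B_\cris^{\varphi=1}$.
A $K\otimes E$-module $M$ decomposes as $\bigoplus_{\sigma}M_\sigma$.
Characters are continuous, and $\unr(a)$ is the unramified character with
$\pi_K\mapsto a$. We identify unitary characters of $K^\times$ with characters of
$G_K$, sending $\pi_K$ to a geometric Frobenius. The cyclotomic character is then
$\chi=N|N|$, and the Lubin--Tate character $\chi_{\mathrm{LT}}$ is the identity on
$\cO_K^\times$ and sends $\pi_K$ to $1$.

\section{$B$-pairs of rank one.}
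This section lists the results that we assume, carries out step 1, and describes
extensions by cocycles.

\subsection{Results taken from the literature.}\label{inputs}
Let $X$ be the Fargues--Fontaine curve of $C^\flat$, with its point $\infty$, and
put $X_E:=X\otimes E$. For (F1)--(F3) see \cite{FF18}, in particular \S5.3,
Th\'eor\`eme 6.5.2, \S8.2 and \S\S10.1--10.2.

\begin{itemize}
\item[(F1)] $X_E$ is a regular noetherian integral scheme of dimension one. The
complement of the fibre over $\infty$ is $\mathrm{Spec}(B_e\otimes E)$, and the
completion along the fibre has ring $B_\dR^+\otimes E$. Vector bundles are
equivalent to pairs $(W_e,W^+)$ without Galois action, and their cohomology is
computed by $W_e\oplus W^+\to W_\dR$. In particular the fundamental exact sequence
says that $\rH^0(X_E,\cO)=E$ and $\rH^1(X_E,\cO)=0$.

\item[(F2)] Giving each closed point degree one defines an isomorphism
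$\deg:\mathrm{Pic}(X_E)\simeq\Z$. The only closed point of $X$ with finite
$G_K$-orbit is $\infty$.

\item[(F3)] For a $\varphi$-module $D$ over $K_0\otimes E$, put
$W(D):=((B_\cris\otimes_{K_0}D)^{\varphi=1},B_\dR^+\otimes_{K_0}D)$. This is a
tensor functor to $E$-$B$-pairs, and
$B_\cris\otimes_{B_e}W_e(D)=B_\cris\otimes_{K_0}D$.

\item[(F4)] For $a\in E^\times$ let $D_a$ be the $\varphi$-module of rank one with
$\varphi^f=a$. If $a$ is a unit, $\unr(a)$ is crystalline with $D_\cris=D_a$ and
weights zero. The character $\sigma\circ\chi_{\mathrm{LT}}$ is crystalline with
$D_\cris=D_{\sigma(\pi_K)^{-1}}$, and has weight $1$ at $\sigma$ and $0$ elsewhere
(see for example \cite[\S9]{Co02}).

\item[(F5)] (\cite{Ta67}, \cite{Se80}.) If $W$ has rank one, Sen's operator on
$W_\sigma^+/tW_\sigma^+$ is a scalar $w_\sigma\in E$, called the weight. Weights
add under tensor products, and $t^iW_\sigma^+/t^{i+1}W_\sigma^+$ has weight
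$w_\sigma+i$. If this number is nonzero, the latter module has no continuous
$G_K$-cohomology. If it is zero, $\rH^0$ and $\rH^1$ are lines over $E$ and the
other groups vanish. A character of $G_K$ with all weights zero is potentially
unramified.

\item[(F6)] (Tate, see \cite[II.5]{Se94}.) The cohomology of an $E$-representation
$V$ is finite dimensional, vanishes above degree two, and has Euler characteristic
$-n\dim V$. With $V^*:=V^\vee(\chi)$, the cup product
$\rH^i(G_K,V)\times\rH^{2-i}(G_K,V^*)\to\rH^2(G_K,E(\chi))=E$ is perfect.
\end{itemize}

We regard $E$-$B$-pairs as equivariant bundles on $X_E$. \emph{A pair $W$ is
\'etale if and only if its underlying bundle is trivial}: in that case
$V:=\rH^0(X_E,W)$ is an $E$-representation with $W(V)=W$. By (F2), a pair of rank
one is therefore \'etale if and only if it has degree zero.

The ring $(B_\dR^+\otimes E)_\sigma$ is a product of $[E:K]$ copies of $B_\dR^+$,
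permuted transitively by $G_K$. Hence the stable lattices in $B_\dR\otimes E$ are
the modules $\bigoplus_\sigma t^{k_\sigma}(B_\dR^+\otimes E)_\sigma$ with
$k\in\Z^\Sigma$.

\subsection{Characters and pairs of rank one.}\label{rankone}
Write $\delta=\eta\,\unr(a)$ with $\eta$ unitary, and put
$W(\delta):=W(E(\eta))\otimes W(D_a)$. By (F4) this does not depend on the
decomposition. It is multiplicative in $\delta$ and commutes with embeddings of the
coefficient field.

\begin{lemma}\label{degree}
We have
$W(x^k)\simeq(B_e\otimes E,\ \bigoplus_\sigma t^{k_\sigma}(B_\dR^+\otimes E)_\sigma)$
and $\deg W(\delta)=-[E:K]\,v(\delta)$.
\end{lemma}
\begin{proof}
Since $\sigma=(\sigma\circ\chi_{\mathrm{LT}})\,\unr(\sigma(\pi_K))$, (F4) gives
$W_e(\sigma)\simeq W_e(D_1)=B_e\otimes E$. The lattice is determined by its weights,
and the first assertion follows. The homomorphism $\delta\mapsto\deg W(\delta)$
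kills the unitary characters, so it is a multiple of $v$. The case $\delta=\sigma$
gives the constant.
\end{proof}

\begin{thm}\label{thm1}
The map $\delta\mapsto W(\delta)$ is a bijection from the characters
$K^\times\to E^\times$ to the isomorphism classes of $E$-$B$-pairs of rank one.
\end{thm}
\begin{proof}
If $W(\delta)$ is trivial, then $\delta$ is unitary by Lemma \ref{degree}, and it is
the character by which $G_K$ acts on $\rH^0(X_E,W(\delta))$. So $\delta=1$, which
proves injectivity.

Let $L$ have rank one. Choose a finite Galois extension $E'/E$ and $a\in E'^\times$
with $v(\unr(a))=-\deg L/[E:K]$. Then $L_{E'}\otimes W(\unr(a))^{-1}$ has degree
zero, so it comes from a character of $G_K$. Thus $L_{E'}\simeq W(\delta)$ for some
$\delta:K^\times\to E'^\times$. By injectivity $\delta$ is fixed by
$\mathrm{Gal}(E'/E)$, so it takes values in $E$. Now $L\otimes W(\delta)^{-1}$ has
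degree zero, and the corresponding character is trivial because it is so over $E'$.
\end{proof}

\begin{lemma}\label{Be}
A nonzero element of $W_e(\delta)^{G_K}$ generates $W_e(\delta)$. The space
$W_e(\delta)^{G_K}$ is a line if $\delta$ is algebraic and is zero otherwise. For
$\delta=x^k$ it lies in $W^+(\delta)$ if and only if all $k_\sigma\leq0$.
\end{lemma}
\begin{proof}
The zeros of such an element in $\mathrm{Spec}(B_e\otimes E)$ form a finite
$G_K$-stable set, which is empty by (F2). So $W_e(\delta)\simeq B_e\otimes E$.
The rest follows from Lemma \ref{degree}, Theorem \ref{thm1} and $B_e^{G_K}=\Qp$.
\end{proof}

\begin{lemma}\label{dR}
Let $W=W(\delta)$. If $w_\sigma\in\Z$, then $W_{\dR,\sigma}^{G_K}$ is a line spanned
by a generator of $t^{-w_\sigma}W_\sigma^+$. Otherwise it is zero. The map
$A(\delta)\to(W_\dR/W^+)^{G_K}$ is bijective.
\end{lemma}
\begin{proof}
By (F5), only a graded piece of weight zero contributes to the cohomology of
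$t^iW_\sigma^+/t^jW_\sigma^+$. So this module has no nonzero invariants unless
$w_\sigma\in\Z$ and $i\leq-w_\sigma<j$. In that case its invariants lie in
$t^{-w_\sigma}W_\sigma^+/t^jW_\sigma^+$ and map isomorphically to the line of
invariants of the piece of weight zero. A nonzero invariant generates that piece,
because $G_K$ permutes its factors transitively. Now let $i\to-\infty$, after
either letting $j\to\infty$ or putting $j=0$.
\end{proof}

\subsection{Cocycles and extensions.}
As in \cite{Na09}, let $\rH^i(W)$ be the continuous $G_K$-cohomology of the complex
$W_e\oplus W^+\to W_\dR$, $(y,y')\mapsto y-y'$. It commutes with finite extensions of
$E$ and satisfies Shapiro's lemma. A short exact sequence of pairs splits as a
sequence of modules, so it gives a long exact sequence. The fundamental exact
sequence has a continuous section (\cite[\S1]{BK90}), so
$\rH^i(W(V))=\rH^i(G_K,V)$, compatibly with connecting maps.

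Write $dy$ for the cochain $g\mapsto gy-y$. A class in $\rH^1(W)$ is represented by
a triple $(c,c^+,\alpha)$, where $c$ and $c^+$ are cocycles in $W_e$ and $W^+$,
$\alpha\in W_\dR$, and $c-c^+=d\alpha$. The coboundaries are the triples
$(dy,dy',y-y')$. Given an extension of $W(\delta_2)$ by $W(\delta_1)$, choose module
sections $j$ over $B_e\otimes E$ and $j^+$ over $B_\dR^+\otimes E$. The triple
$(dj,dj^+,j-j^+)$ records the two Galois actions and the gluing, and other choices
of sections change it by a coboundary. Hence
\[
\Ext^1(W(\delta_2),W(\delta_1))=\rH^1(W(\delta)),\qquad\delta=\delta_1/\delta_2 .
\]
The extension \eqref{explicit} has the triple $(0,0,a)$. So the kernel of $\partial$
is the image of $W_e(\delta)^{G_K}$ in
$(W_\dR(\delta)/W^+(\delta))^{G_K}=A(\delta)$.

\begin{lemma}\label{sections}
For each equivariant section $j$ of $W_e(s)\to W_e(\delta_2)$ there is a unique
$j^+$ such that $a(j):=j-j^+$ lies in $A(\delta)$. The elements $a(j)$ are exactly
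the solutions of $\partial a=s$. In particular $\rH^1_e=\mathrm{Im}\,\partial$.
\end{lemma}
\begin{proof}
The class of $j-j^+$ modulo $W^+(\delta)$ is independent of $j^+$, hence invariant.
Lemma \ref{dR} gives the first assertion, and $s$ is then represented by
$(0,0,a(j))$. Adding elements of $W_e(\delta)^{G_K}$ to $j$ moves $a(j)$ through a
full coset of $\mathrm{Ker}\,\partial$. Finally, if $s\in\mathrm{Im}\,\partial$, then
some $j$ exists by \eqref{explicit}.
\end{proof}

\section{Bundles of rank two and degree zero.}
We now prove the statement which takes the place of the slope filtration theorem.
The Galois action plays no part until the last lines of the section.

\subsection{Additive functions on a covering of the unit disc.}
Fix $h\geq1$ and $\lambda=(\lambda_1,\dots,\lambda_h)\in(p^2\cO_C)^h$. Consider the
group
\[
Y:=\{y=(z,x_1,\dots,x_h)\in\cO_C\times(\cO_{C^\flat}^\times)^h\mid
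x_i^{(0)}=\exp(\lambda_iz)\},
\]
which we write additively. The coordinate $z$ maps $Y$ onto $\cO_C$ with kernel
$T\simeq\Z_p^h$. In particular $Y$ is $p$-adically complete. We also adjoin the
$p$-power roots of $z$, by putting
\[
Z:=\{(x_0,y)\in\cO_{C^\flat}\times Y\mid x_0^{(0)}=z\}.
\]
The algebra
\[
R_m:=C\langle z\rangle[X_0,\dots,X_h]\big/
\bigl(X_0^{p^m}-z,\ X_i^{p^m}-\exp(\lambda_iz)\ (1\leq i\leq h)\bigr)
\]
is free of rank $p^{m(h+1)}$ over the Tate algebra $C\langle z\rangle$. Through
$X_i\mapsto x_i^{(m)}$ its elements define bounded functions $Z\to C$. Let $R$ be the
$C$-algebra of uniform limits of such functions, with $m$ allowed to vary.

\begin{prop}\label{key}
Let $\rho:Y\to C$ be a homomorphism which, as a function on $Z$, belongs to $R$.
Then $\rho$ is not injective.
\end{prop}
\begin{proof}
Suppose that $\rho$ is injective. It is bounded, hence $p$-adically continuous, so
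$\Lambda:=\rho(T)$ is compact. Using the Haar probability measure on $T$, put
\[
\Phi(c):=\int_T\log|c+\rho(\tau)|\,d\tau
=\int_T\log\max\bigl(\dist(c,\Lambda),|\rho(\tau)|\bigr)\,d\tau\qquad(c\in C).
\]
To see the equality, replace $c$ by an element of $c+\Lambda$ of least absolute
value. Thus $\Phi(c)$ is a strictly increasing function of $\dist(c,\Lambda)$.
Moreover
\begin{equation}\label{bounded}
\Phi(c)\geq\Phi(0)>-\infty .
\end{equation}
Indeed $|\rho|$ has a lower bound $\kappa>0$ on the compact set $T\setminus pT$, so
$|\rho|\geq\kappa p^{-k}$ on $p^kT\setminus p^{k+1}T$, which has measure at most
$p^{-k}$.

\medskip\noindent\emph{Claim. Let $c\in C$ and $0\leq r<1$. Suppose that
$|\rho(y)-c|\geq\epsilon>0$ whenever $|z|\geq r$. Then, for these $y$, the number
$\Phi(\rho(y)-c)$ is an affine function of $\log|z|$ if $r>0$, and is constant if
$r=0$.}
\medskip

Choose $F\in R_m$ with $|F-\rho|<\epsilon$ on $Z$, and let $P\in C\langle z\rangle$ be
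the norm of $F-c$. Over a point $z$ with $|z|\geq r$ we have $|F-c|=|\rho-c|$. The
fibre of $Y$ over $z$ is a coset $y+T$, and $T/p^mT$ permutes the possible values of
$(X_1,\dots,X_h)$ simply transitively. Since $\rho$ does not involve $x_0$, we get
\[
\log|P(z)|=p^{m(h+1)}\,\Phi(\rho(y)-c).
\]
In particular all zeros of $P$ satisfy $|z|<r$. By Weierstrass preparation,
$|P(z)|$ is a constant times $|z|^\nu$ for $r\leq|z|\leq1$, where $\nu$ is the number
of zeros. This proves the claim.

Fix $y_1\in Y$ with $z=1$. By injectivity, $r_1:=\dist(\rho(y_1),\Lambda)>0$. Let
$|c|<r_1$. Then
\[
\dist(\rho(y_1)-c,\Lambda)=r_1>\dist(-c,\Lambda),
\]
so $\Phi(\rho(y)-c)$ is not constant. By the claim with $r=0$, the element $c$ lies
in the closure of $\rho(Y)$. Hence $c=\rho(y')+pc'$ with $y'\in Y$ and $|c'|<r_1$.
Iterating and using the completeness of $Y$, we find $c\in\rho(Y)$. Injectivity now
gives
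\[
|\rho(y)|<p^{-k}r_1\ \Longrightarrow\ y\in p^kY\ \Longrightarrow\ |z|\leq p^{-k}.
\]
So the claim applies to $c=0$ and every $r>0$. It shows that $\Phi(\rho(p^ky_1))$ is
an affine function of $k\geq0$. The slope is negative, because
$\dist(p\rho(y_1),\Lambda)\leq r_1/p$. This contradicts \eqref{bounded}.
\end{proof}

To produce functions in $R$ we use the standard division by $\xi$. Let $R^\flat$ be
the set of functions $a:Z\to\cO_{C^\flat}$ all of whose components $a^{(m)}$ lie in
$R$. It is a perfect ring, since the limit
$(a+b)^{(m)}=\lim_k(a^{(m+k)}+b^{(m+k)})^{p^k}$ is uniform. Its Witt ring
$\mathbb{A}$ consists of the functions $\sum_{k\geq0}p^k[a_k]:Z\to\Ainf$ with
$a_k\in R^\flat$. This ring is $p$-adically complete, contains $\Ainf$ and
$[x_0],\dots,[x_h]$, and satisfies $\theta(\mathbb{A})\subseteq R$.

\begin{lemma}\label{division}
If $u\in\mathbb{A}$ and $\theta(u)=0$, then $u/\xi\in\mathbb{A}$.
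\end{lemma}
\begin{proof}
Write $u=\xi\sum_kp^k[q_k]$ pointwise on $Z$. Reduction modulo $p$ shows that
$p^\flat q_0\in R^\flat$. The components of $q_0$ are constant multiples of those of
$p^\flat q_0$, so $q_0\in R^\flat$. Then $(u-\xi[q_0])/p$ lies in $\mathbb{A}$ and is
killed by $\theta$. By induction all $q_k$ lie in $R^\flat$.
\end{proof}

\subsection{Existence of a section.}

\begin{prop}\label{fund}
Let $M$ be a $B_\dR^+$-lattice in $B_\dR^h$ which contains $M_0:=(B_\dR^+)^h$ and a
lattice $M_1$, both with colength one. Then $B_e^h\cap M_1\neq0$.
\end{prop}
\begin{proof}
Write $M=M_0+B_\dR^+t^{-1}\tilde\lambda$ with $\tilde\lambda\in(p^2\Ainf)^h$ and
$\lambda:=\theta(\tilde\lambda)\neq0$. Form $Y$ with this $\lambda$. The series
$\log[x_i]$ converges in $B_\cris^+$, and $\varphi$ multiplies it by $p$. So we have a
homomorphism
\[
b:Y\to B_e^h,\qquad b(y):=t^{-1}(\log[x_1],\dots,\log[x_h]).
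\]
It is injective, because $\theta(tb(y))=z\lambda$ and
$b(0,\varepsilon^{n_1},\dots,\varepsilon^{n_h})=(n_1,\dots,n_h)$.

Put $u_i:=[x_i]\exp(-\tilde\lambda_i[x_0])\in\mathbb{A}$. Then $\theta(u_i)=1$, so
$\log u_i\equiv u_i-1$ modulo $t^2B_\dR^+$, and
\[
b(y)=[x_0]\,t^{-1}\tilde\lambda+\sum_{i=1}^h(t^{-1}\log u_i)\,e_i\ \in M,
\]
where $(e_i)$ is the standard basis of $M_0$. Let $\mu:M\to C$ be $B_\dR^+$-linear
with kernel $M_1$. Then
\[
\mu(b(y))=z\,\mu(t^{-1}\tilde\lambda)
+\theta(\xi/t)\sum_{i=1}^h\theta\Bigl(\frac{u_i-1}{\xi}\Bigr)\mu(e_i),
\]
and this function belongs to $R$ by Lemma \ref{division}. By Proposition \ref{key}
it vanishes at some $y\neq0$. The vector $b(y)$ has the required properties.
\end{proof}

In the next proof, the reduction to an extension of $\cO(1)$ by $\cO(-1)$ is the usual
one (cf.\ \cite{HP04}, \cite[\S5.6]{FF18}).

\begin{thm}\label{ranktwo}
Let $W$ be an $E$-$B$-pair of rank two and degree zero. Then $W$ is \'etale if and
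only if it has no $G_K$-stable line subbundle of positive degree.
\end{thm}
\begin{proof}
Fix a point $\infty_0$ of $X_E$ above $\infty$, and put $\cO(k):=\cO(k\infty_0)$. Let
$L\subset W$ be a line subbundle of degree $-k<0$. We construct one of larger degree.
By (F2) we have $L\simeq\cO(-k)$ and $W/L\simeq\cO(k)$. Take the inverse image of
$\cO(2-k)\subseteq\cO(k)$ in $W$ and twist it by $\cO(k-1)$. This gives
$\mathcal F_1\subseteq W\otimes\cO(k-1)$ with
\[
0\to\cO(-1)\to\mathcal F_1\to\cO(1)\to0 .
\]
Let $\mathcal F$ be the push-out along $\cO(-1)\subset\cO$, and let
$\mathcal F_0\subset\mathcal F$ be the inverse image of $\cO\subset\cO(1)$. Both
$\mathcal F/\mathcal F_0$ and $\mathcal F/\mathcal F_1$ have length one and are
supported at $\infty_0$. The bundle $\mathcal F_0$ is an extension of $\cO$ by $\cO$,
so it is trivial. Forgetting the action of $E$, we are in the situation of
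Proposition \ref{fund} with $h=2[E:\Qp]$. So $\mathcal F_1$ has a nonzero section.
It gives a nonzero map $\cO(1-k)\to W$, and the saturation of the image has degree
greater than $-k$.

Starting from any line in the generic fibre, we thus reach a line subbundle $L$ with
$\deg L\geq0$. If $\deg L=0$, then $W$ is an extension of $\cO$ by $\cO$, so it is
\'etale. If $\deg L>0$, then $W$ is not a trivial bundle. In this case every line
subbundle of positive degree maps to zero in $W/L$, which has negative degree. So $L$
is the only such subbundle, and it is $G_K$-stable.
\end{proof}

\section{The \'etale extensions.}
By Theorem \ref{ranktwo}, step 2 amounts to listing the stable line subbundles of
$W(s)$. This part of the argument follows the idea of Colmez and Nakamura. For
$a\in A(\delta)$ define $w(a)\in\Z^\Sigma$ by $w(a)_\sigma:=w_\sigma$ if
$a_\sigma\neq0$, and $w(a)_\sigma:=0$ otherwise.

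\subsection{Stable line subbundles and the criterion.}

\begin{lemma}\label{sub}
The stable line subbundles of $W(s)$ other than $W(\delta_1)$ correspond bijectively
to the equivariant sections $j$ of $W_e(s)\to W_e(\delta_2)$. The subbundle attached
to $j$ is isomorphic to $W(\delta_2x^{w(a)})$, where $a=a(j)$.
\end{lemma}
\begin{proof}
For such a subbundle $L$, the map $L_e\to W_e(\delta_2)$ is nonzero and equivariant.
By Lemma \ref{Be} it is bijective, and its inverse is a section $j$. Conversely, $j$
defines the subbundle $(jW_e(\delta_2),\ jW_\dR(\delta_2)\cap W^+(s))$. Since
$j=j^+ +a$, we have $j(y)\in W^+(s)$ if and only if $y\in W^+(\delta_2)$ and
$ay\in W^+(\delta_1)$. By Lemma \ref{dR} this means that
$y_\sigma\in t^{w(a)_\sigma}W^+(\delta_2)_\sigma$ for all $\sigma$. Now apply Lemma
\ref{degree}.
\end{proof}

\begin{thm}\label{thm2}
The pair $W(s)$ is \'etale if and only if $v(\delta_1\delta_2)=0$ and
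$0\leq v(\delta_1)\leq\ell(s)$. In that case $V(s)$ is irreducible if and only if
$0<v(\delta_1)<\ell(s)$.
\end{thm}
\begin{proof}
The equality says that $\deg W(s)=0$, so assume it. By Lemmas \ref{sections} and
\ref{sub}, the values of $v$ on the characters of the stable line subbundles are
\[
v(\delta_1)\qquad\text{and}\qquad
\sum_\sigma w(a)_\sigma-v(\delta_1)\quad(\partial a=s).
\]
By Lemma \ref{degree} and Theorem \ref{ranktwo}, $W(s)$ is \'etale if and only if
none of them is negative. The stable lines in $V(s)$ then correspond to the stable
line subbundles of degree zero.
\end{proof}

\subsection{Isomorphisms between the $W(s)$.}
For $a\in A(\delta)$, let $a^{-1}\in W_\dR(\delta^{-1})$ be obtained by inverting the
nonzero components of $a$.

\begin{corollary}\label{isom}
Up to scaling $s'$ by $E^\times$, the triples $(\delta_1',\delta_2',s')$ with
$W(s')\simeq W(s)$ are $(\delta_1,\delta_2,s)$ and the triples
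$(\delta_2x^{w(a)},\ \delta_1x^{-w(a)},\ \partial(a^{-1}))$ with $\partial a=s$.
\end{corollary}
\begin{proof}
The triples in question are those defined by the stable line subbundles of $W(s)$.
Take the one attached to $j$, and use $j$ to write $W(s)$ in the form
\eqref{explicit} with $a=a(j)$. The quotient is
$(W_e(\delta_1),\,W^+(\delta_1)+aW^+(\delta_2))=W(\delta_1x^{-w(a)})$. It has the
sections $y\mapsto(y,0)$ over $B_e\otimes E$ and $y\mapsto(y,-a^{-1}y)$ over
$B_\dR^+\otimes E$. Both are equivariant, and their difference is $a^{-1}$.
\end{proof}

\section{Dimensions of the extension groups.}
In this section we deduce step 3 from (F6) and Theorem \ref{thm2}. Put
$h^i(\delta):=\dim_E\rH^i(W(\delta))$ and $\delta^*:=\chi\delta^{-1}$. We say that a
pair is \emph{finite} if its cohomology is finite dimensional and vanishes above
degree two. We then write $\EP$ for its Euler characteristic.

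\subsection{The Euler--Poincar\'e formula.}

\begin{lemma}\label{lattice}
Let $L\subseteq L'$ be pairs of rank one with $L_e=L'_e$. Then
$\rH^2(L)\to\rH^2(L')$ is surjective. If one of the two pairs is finite, so is the
other, and $\EP(L)=\EP(L')$.
\end{lemma}
\begin{proof}
Continuous cochains lift along the surjection of Fr\'echet spaces
$L'^+\to L'^+/L^+$. So there is a long exact sequence
\[
\cdots\to\rH^i(L)\to\rH^i(L')\to\rH^i(G_K,L'^+/L^+)\to\cdots .
\]
By (F5) and d\'evissage, the cohomology of $L'^+/L^+$ is finite dimensional, vanishes
above degree one, and has Euler characteristic zero.
\end{proof}

\begin{lemma}\label{aux}
Suppose that $v(\delta_1)>0$. There is a character $\delta_2$ such that, for every
unramified character $\psi$ of finite order, there is an exact sequence
\[
0\to W(\delta_1\psi)\to W(V_\psi)\to W(\delta_2)\to0
\]
with $V_\psi$ an irreducible $E$-representation.
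\end{lemma}
\begin{proof}
Fix $\sigma\in\Sigma$ and an integer $k>2v(\delta_1)$. Put
$b:=\sigma(\pi_K)^k\delta_1(\pi_K)^{-2}$ and $\delta_2:=\delta_1\sigma^{-k}\unr(b)$,
so that $v(\delta_1\delta_2)=0$. The character
$\delta:=\delta_1\psi/\delta_2=\sigma^k\psi\,\unr(b)^{-1}$ has weight $k$ at $\sigma$
and $0$ elsewhere. It is not algebraic, since $b$ is not a unit. So $A(\delta)$ is a
line and $\partial$ is injective. For $a\neq0$ we get
$\ell(\partial a)=k>v(\delta_1)$, and Theorem \ref{thm2} applies.
\end{proof}

\begin{prop}\label{euler}
Every $W(\delta)$ is finite, and $\EP(W(\delta))=-n$.
\end{prop}
\begin{proof}
Choose $m\geq1$ with $mv(\delta)\in\Z$, and let $K'/K$ be unramified of degree $m$.
We may enlarge $E$ so that it contains the conjugates of $K'$ and the $m$-th roots of
unity. Then $\deg W(\delta)$ is a multiple of $[E:K']$. By Lemma \ref{degree} for
$K'$, twisting $W(\delta)|_{G_{K'}}$ by a power of one embedding
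$K'\hookrightarrow E$ changes only the lattice and can make the degree zero. By (F6)
and Lemma \ref{lattice}, $W(\delta)|_{G_{K'}}$ is finite with Euler characteristic
$-mn$. Shapiro's lemma now shows that $W(\delta)$ is finite and that
\[
\sum_\psi\EP(W(\delta\psi))=-mn,
\]
where $\psi$ runs through the $m$ characters of $\mathrm{Gal}(K'/K)$.

It remains to see that the summands are equal. By Lemma \ref{lattice} we may twist
$\delta$ by a power of some $\sigma$ and assume that $v(\delta)>0$. Then Lemma
\ref{aux} and (F6) give $\EP(W(\delta\psi))=-2n-\EP(W(\delta_2))$, which does not
depend on $\psi$.
\end{proof}

\subsection{The second cohomology group.}

\begin{thm}\label{thm3}
For every $\delta$ we have $h^2(\delta)=h^0(\delta^*)$, and therefore
$h^1(\delta)=n+h^0(\delta)+h^0(\delta^*)$.
\end{thm}

By Lemma \ref{Be}, $h^0(\delta)$ is $1$ if $\delta=x^k$ with all $k_\sigma\leq0$, and
is $0$ otherwise. Since $\chi=N|N|$, this theorem gives Theorem \ref{C}.

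\begin{proof}
If $h^0(\delta^*)=1$, then $W(\delta)$ embeds in $W(\chi)$ with the same $W_e$, so
$\rH^2(W(\delta))$ maps onto $\rH^2(W(\chi))=E$ by Lemma \ref{lattice}. Thus
\begin{equation}\label{lower}
h^2(\delta)\geq h^0(\delta^*)\qquad\text{for all }\delta .
\end{equation}

If $v(\delta)=0$, the theorem follows from (F6). Otherwise one of $\delta,\delta^*$
is a character $\delta_1$ with $v(\delta_1)>0$, and we prove the assertion for both
$\delta_1$ and $\delta_1^*$. Lemma \ref{aux} gives an irreducible $V$ and dual exact
sequences
\[
0\to W(\delta_1)\to W(V)\to W(\delta_2)\to0,\qquad
0\to W(\delta_2^*)\to W(V^*)\to W(\delta_1^*)\to0 .
\]
By (F6), $V$ and $V^*$ have cohomology only in degree one, where the dimension is
$2n$. Hence $h^0(\delta_1)=h^0(\delta_2^*)=0$. Also $h^2(\delta_1^*)=0$, because
$\rH^3(W(\delta_2^*))=0$. This settles the case of $\delta_1^*$.

Let $I$ be the image of $\rH^1(W(\delta_1))$ in $\rH^1(G_K,V)$, and let $I'$ be the
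image of $\rH^1(W(\delta_2^*))$ in $\rH^1(G_K,V^*)$. By the long exact sequences and
Proposition \ref{euler},
\[
\dim I=n+h^2(\delta_1)-h^0(\delta_2),\qquad
\dim I'=n+h^2(\delta_2^*)-h^0(\delta_1^*).
\]
An element of $I'$ is an extension of $W(V)$ by $W(\chi)$ pulled back from
$W(\delta_2)$, so it splits over $W(\delta_1)$. Its connecting map
$\rH^1(G_K,V)\to\rH^2(G_K,E(\chi))$ therefore kills $I$. Up to sign, this map is the
cup product with the given element. Thus $I$ and $I'$ are orthogonal, and
$\dim I+\dim I'\leq2n$. In other words,
\[
\bigl(h^2(\delta_1)-h^0(\delta_1^*)\bigr)+\bigl(h^2(\delta_2^*)-h^0(\delta_2)\bigr)\leq0 .
\]
By \eqref{lower}, both terms vanish.
\end{proof}

\section{The potentially semi-stable extensions.}
Whether $V(s)$ is potentially crystalline or potentially semi-stable depends only on
$W_e(s)$. For step 4 we may therefore change the lattices freely, and we use this to
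bound $\rH^1_g/\rH^1_e$. Two standard representations then account for this quotient:
\begin{itemize}
\item $U_0$, the nonsplit unramified extension of $E$ by $E$, which is crystalline;
\item $U_1$, the extension of $E$ by $E(\chi)$ given by the Kummer class of $p$, which
is semi-stable and not potentially crystalline.
\end{itemize}
Let $u_i$ be the extension class of $B_e\otimes U_i$, and put
\[
Q(\delta):=\mathrm{Ker}\bigl(\rH^1(G_K,W_e(\delta))\to\rH^1(G_K,W_\dR(\delta))\bigr).
\]
A cocycle $c$ in $W_e(\delta)$ with $c=d\alpha$, $\alpha\in W_\dR(\delta)$, lifts to
the triple $(c,0,\alpha)$. Hence $\rH^1_g/\rH^1_e\simeq Q(\delta)$.

\begin{lemma}\label{Q}
Let $\delta$ be locally algebraic. If $\delta$ is algebraic, then $u_0$ is a basis of
$Q(\delta)$ and $\rH^1_f=\rH^1_g$. If $\delta/|N|$ is algebraic, then $u_1$ is a basis
of $Q(\delta)$ and $\rH^1_f=\rH^1_e$. Otherwise $Q(\delta)=0$.
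\end{lemma}
\begin{proof}
An algebraic twist does not change $Q(\delta)$. To bound its dimension we may
therefore assume that all weights are positive integers. Then $h^0(\delta)=0$ and
$\dim\rH^1_e=n-\dim W_e(\delta)^{G_K}$. Theorem \ref{thm3} gives
\[
\dim Q(\delta)\leq\dim W_e(\delta)^{G_K}+h^0(\delta^*).
\]
The right side is $1$ in the first two cases and $0$ otherwise.

In the first case $W_e(\delta)\simeq B_e\otimes E$, and $u_0$ dies over $B_\cris$.
Since $U_0$ is unramified, $(B_\dR\otimes U_0)^{G_K}$ lies in $B_\dR^+\otimes U_0$.
So $(B_e\otimes U_0)^{G_K}=U_0^{G_K}$ is only a line, and $u_0\neq0$. In the second
case $W_e(\delta)\simeq B_e\otimes E(\chi)$. The class $u_1$ dies over $B_\dR$ but not
over $B_\cris$, because $U_1$ is de Rham and not crystalline.
\end{proof}

\begin{thm}\label{thm4}
Let $W(s)$ be \'etale. Then $V(s)$ is potentially semi-stable (resp.\ potentially
crystalline) if and only if $\delta_1,\delta_2$ are locally algebraic and
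$s\in\rH^1_g$ (resp.\ $s\in\rH^1_f$).
\end{thm}

Together with Lemma \ref{Q}, this is Theorem \ref{D}.

\begin{proof}
Let $V(s)$ be potentially semi-stable. It is Hodge--Tate, so the weights of $\delta_i$
are integers. After an algebraic twist they vanish, and (F5) shows that $\delta_i$ is
locally algebraic. By Lemma \ref{dR}, $W_\dR(\delta_2)$ has an invariant generator.
Since $V(s)$ is de Rham, the surjection $W_\dR(s)\to W_\dR(\delta_2)$ is obtained from
its restriction to the invariants by extending scalars from $K$ to $B_\dR$. So the
generator has an invariant lift, that is, $s\in\rH^1_g$.

Conversely, let $\delta_1,\delta_2$ be locally algebraic and let $s\in\rH^1_g$. Each
$\delta_i$ has the form $x^k\eta\,\unr(a)$ with $\eta$ of finite order. By (F3),
$B_\cris\otimes_{B_e}W_e(\delta_i)$ has a generator fixed by an open subgroup of $G_K$.
If $s\in\rH^1_e$, then $B_e\otimes V(s)\simeq W_e(\delta_1)\oplus W_e(\delta_2)$, so
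$V(s)$ is potentially crystalline. Otherwise Lemma \ref{Q} gives
\[
B_e\otimes V(s)\simeq W_e(\delta_2)\otimes_EU_i,
\]
with $i=0$ if $s\in\rH^1_f$ and $i=1$ if not. Thus
$B_\cris\otimes V(s)\simeq B_\cris\otimes U_i$ over an open subgroup. So $V(s)$ is
potentially semi-stable, and it is potentially crystalline exactly when $i=0$.
\end{proof}

\begin{rem}\label{filtered}
The filtered $(\varphi,N,G_K)$-module of $V(s)$ can be read from this proof. Apart
from the filtration it depends only on $W_e(s)$, which we have identified. Every class
in $\rH^1_g$ is represented by a triple $(c,0,\alpha+a)$, where $c=d\alpha$ is zero or
a multiple of the cocycle of $U_i$, and $a\in A(\delta)$. The section
$j^+=j-\alpha-a$ is then equivariant, and it identifies $D_\dR(V(s))$ with the direct
sum of the filtered modules $W_\dR(\delta_1)^{G_K}$ and $W_\dR(\delta_2)^{G_K}$.
\end{rem}

\end{document}
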